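# The Besselian and Hilbertian exponents of Babenko's basis from one scalar inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansorena determined the exponents for which the trigonometric system is Besselian or Hilbertian in $L_2(|t|^\lambda\,dt)$, $|\lambda|<1$. We give a short, self-contained proof of the full theorem, including the endpoints and the real cases. The critical estimate follows by expanding a square and applying the inequality $uv\le (uv)^q+\min(1,u^2)+\min(1,v^2)$ to each term. No interpolation, rearrangement, maximal function, level sets or Banach space structure theory is used.

## 1. The theorem, earlier proofs, and what is new

Let $I=[-\frac12,\frac12]$. For $-1<\lambda<1$, let $H_\lambda$ be the complex space $L_2(I,|t|^\lambda dt)$, and let $H_\lambda^{\mathbb R}$ be its real counterpart. Put $\tau_n(t)=e^{2\pi int}$. We consider three settings:

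- the system $\tau_0,\tau_1,\tau_{-1},\tau_2,\tau_{-2},\dots$ in $H_\lambda$;
- the system $1,\cos2\pi t,\sin2\pi t,\cos4\pi t,\dots$ in $H_\lambda$;
- the latter system in $H_\lambda^{\mathbb R}$.

These systems are Schauder bases by a theorem of Babenko [2], although our estimates do not use this. By Cauchy–Schwarz, $H_\lambda$ embeds continuously in $L_1(I)$. The coefficient functionals are therefore the usual Fourier coefficients, namely $\hat f(n)=\int_I f\,\overline{\tau_n}\,dt$ in the first setting.

Let $1\le p\le\infty$. A system $(x_n)$ with coefficient functionals $(x_n^*)$ is

- *$p$-Hilbertian* if $\|\sum a_nx_n\|\le C\|a\|_p$ for all finitely supported $a$;
- *$p$-Besselian* if $\|(x_n^*(f))_n\|_p\le C\|f\|$ for all $f$.

For $p<\infty$, the first condition is equivalent, by completeness, to boundedness of $a\mapsto\sum a_nx_n$ on all of $\ell_p$. For $p=\infty$ we shall see that it already fails for finite sums. Write $J_H(\lambda)$ and $J_B(\lambda)$ for the sets of Hilbertian and Besselian exponents for the weight $|t|^\lambda$.

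**Theorem 1** (Ansorena [1, Theorem 1.3]). *Let $0\le\alpha<1$, and put*
$$q=\frac2{1+\alpha},\qquad r=\frac2{1-\alpha}.$$
*In each of the three settings,*
$$J_H(-\alpha)=[1,q],\quad J_H(\alpha)=[1,2],\quad J_B(\alpha)=[r,\infty],\quad J_B(-\alpha)=[2,\infty].$$

The difficulty lies in the endpoint estimate
$$\Big\|\sum a_n\tau_n\Big\|_{H_{-\alpha}}\le C_\alpha\|a\|_q,\qquad 0<\alpha<1. \tag{E}$$

### Earlier proofs

The proof in [1] first bounds sums with unimodular coefficients in an auxiliary space $H_{-\beta}$, where $\beta>\alpha$. An embedding theorem from greedy approximation turns this into a Lorentz space estimate. Real interpolation, both of Lorentz spaces and of weighted $L_2$ spaces, then gives (E). Sharpness uses a gliding hump argument, duality of lattice estimates, and the two-sided Dirichlet kernel estimates of Garrigós and Wojtaszczyk [6].

Classical methods give other routes to (E).

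1. It is a case of Pitt's inequality [11]. Standard proofs use interpolation with change of measure [14], or the Jodeit–Torchinsky rearrangement estimate followed by a weighted Hardy inequality [3, 9].
2. After expanding the square, it follows from the discrete Hardy–Littlewood–Sobolev inequality [7, Theorem 381]. Standard proofs of that inequality use rearrangement [7], Marcinkiewicz interpolation, the maximal theorem [8], or a triple layer-cake decomposition [10, §4.3].
3. Its dual is a fractional Sobolev inequality on $\mathbb Z$. The shortest earlier arguments I know come from adapting two proofs of such inequalities. That of Chemin and Xu [4] (see also [5, 13]) splits the function at a variable radius, applies Cauchy–Schwarz to one part and Plancherel's theorem to the other, matches the radius to a level, and integrates over all levels. That of Brezis (see [12, Chapter 15]) averages differences, applies Hölder's inequality and optimizes a radius. It first requires converting the norm to a Gagliardo seminorm by Plancherel's theorem.

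### What is new

The contribution is the proof. We begin as in route 2, but we do not quote the Hardy–Littlewood–Sobolev inequality. Instead we bound *each term* of the double sum by an explicit expression that can be summed directly. This is inequality (4) below, which I have not seen used for this purpose before.

As a result, the proof of (E) never splits or reorders the function or its coefficients, and it has no auxiliary exponent or integration over levels. It does not even use Hölder's inequality, Cauchy–Schwarz or Plancherel's theorem. It consists of a two-case numerical inequality and two one-variable integrals.

Expanding the square, using the decay of the Fourier coefficients of the weight, and testing on Dirichlet kernels are ideas found in [1, 6]. We prove the little that we need of them. Distinguishing cases by the relative sizes of three factors is in the spirit of [10, §4.3], where it is done for measures of level sets.

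Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two complements that this proof does not need.

## 2. The endpoint estimate

Let $0<\alpha<1$, so that $1<q<2$ and $q(1+\alpha)=2$. Let $a$ be finitely supported. By homogeneity, assume $\sum|a_n|^q=1$.

**Expand the square.** For $n\ne0$, the substitution $s=|n|t$ gives
$$\int_I\tau_n(t)\,|t|^{-\alpha}dt=2|n|^{\alpha-1}\int_0^{|n|/2}s^{-\alpha}\cos(2\pi s)\,ds .$$
The last integral is bounded in $n$, because $\int_0^\infty s^{-\alpha}\cos(2\pi s)\,ds$ converges by Dirichlet's test. The left side is also finite for $n=0$. Hence there is $A=A(\alpha)$ such that
$$\Big\|\sum a_n\tau_n\Big\|_{H_{-\alpha}}^2\le A\sum_{j,k}|a_j||a_k|\,(1+|j-k|)^{\alpha-1}. \tag{1}$$

**Bound each term.** For all $u,v\ge0$,
$$uv\le (uv)^q+\min(1,u^2)+\min(1,v^2). \tag{2}$$
Indeed, if $uv\ge1$, then $uv\le(uv)^q$. Otherwise $uv$ is at most $1$ and at most $\max(u^2,v^2)$.

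For $x\ge0$ and $d>0$, put
$$h_x(d)=\min\big(d^{-2},\,x^2d^{\alpha-1}\big). \tag{3}$$
Take $u=d^{1/q}x$ and $v=d^{1/q}y$ in (2), and divide by $d^2$. Since $2/q=1+\alpha$, we obtain
$$xy\,d^{\alpha-1}\le x^qy^q+h_x(d)+h_y(d)\qquad(x,y\ge0,\ d>0). \tag{4}$$

**Sum.** The function $h_x$ is nonincreasing, and $2-q\alpha=q$. So for $x>0$,
$$\sum_{d=1}^\infty h_x(d)\le\int_0^{x^{-q}}x^2s^{\alpha-1}ds+\int_{x^{-q}}^\infty s^{-2}ds=\Big(\frac1\alpha+1\Big)x^q .$$
The resulting bound is trivial for $x=0$.

Apply (4) with $x=|a_j|$, $y=|a_k|$ and $d=1+|j-k|$, and sum over $j$ and $k$. When one index is fixed, each value of $d$ occurs at most twice. Therefore
$$\sum_{j,k}|a_j||a_k|(1+|j-k|)^{\alpha-1}\le\Big(\sum_j|a_j|^q\Big)^2+4\Big(\frac1\alpha+1\Big)\sum_j|a_j|^q=5+\frac4\alpha .$$
Together with (1), this proves (E). ∎

## 3. Proof of Theorem 1

Until the last step we work with the system $(\tau_n)$.

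**The stated exponents are Hilbertian.** Since $|t|^\alpha\le1$ on $I$, orthonormality gives
$$\Big\|\sum a_n\tau_n\Big\|_{H_\alpha}\le\Big\|\sum a_n\tau_n\Big\|_{H_0}=\|a\|_2 .$$
Thus $2\in J_H(\alpha)$. Also $q\in J_H(-\alpha)$, by (E) if $\alpha>0$ and by the last display if $\alpha=0$. Since $\|a\|_p$ is nonincreasing in $p$, we get $[1,2]\subseteq J_H(\alpha)$ and $[1,q]\subseteq J_H(-\alpha)$.

**No other exponents are.** Let $D_N=\tau_1+\dots+\tau_N$. Both $D_N$ and its translate $D_N(\cdot-\frac12)=\sum_{n=1}^N(-1)^n\tau_n$ have coefficient sequences of $\ell_p$ norm $N^{1/p}$. Moreover,
$$\operatorname{Re}D_N(t)\ge N\cos\frac\pi3=\frac N2\qquad\text{for }|t|\le\frac1{6N}.$$
On $(0,\frac1{6N}]$ we have $|t|^{-\alpha}\ge N^\alpha$, and on $[\frac12-\frac1{6N},\frac12]$ we have $|t|^\alpha\ge\frac13$. Integrating over these intervals alone gives
$$\|D_N\|^2_{H_{-\alpha}}\ge\frac{N^{1+\alpha}}{24},\qquad \big\|D_N(\cdot-\tfrac12)\big\|_{H_\alpha}^2\ge\frac N{72}.$$
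Let $N\to\infty$. Then $p\in J_H(-\alpha)$ forces $2/p\ge1+\alpha$, and $p\in J_H(\alpha)$ forces $2/p\ge1$. Hence $J_H(-\alpha)=[1,q]$ and $J_H(\alpha)=[1,2]$.

**The Besselian exponents.** Let $1\le p\le\infty$ and $1/p+1/p'=1$. For $f\in H_\lambda$ and a finite sum $g=\sum a_n\tau_n$, put
$$B(f,a)=\int_If\,\bar g\,dt=\sum_n\hat f(n)\,\overline{a_n}. \tag{5}$$
The supremum of $|B(f,a)|$ over $\|f\|_{H_\lambda}\le1$ is $\|g\|_{H_{-\lambda}}$. This follows from Cauchy–Schwarz, with equality for a multiple of $|t|^{-\lambda}g$. The supremum over finitely supported $a$ with $\|a\|_p\le1$ is $\|\hat f\|_{p'}$.

Thus the statements $p\in J_H(-\lambda)$ and $p'\in J_B(\lambda)$ both say that $|B(f,a)|\le C\|f\|_{H_\lambda}\|a\|_p$. Since $q'=r$, we conclude that $J_B(\alpha)=[r,\infty]$ and $J_B(-\alpha)=[2,\infty]$.

**Sines and cosines.** For $n\ge1$,
$$a_n\tau_n(t)+a_{-n}\tau_{-n}(t)=(a_n+a_{-n})\cos2\pi nt+i(a_n-a_{-n})\sin2\pi nt .$$
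So the coefficient sequences in the first two settings differ by one fixed invertible $2\times2$ matrix acting on pairs of coordinates. Their $\ell_p$ norms are therefore equivalent, and the two settings have the same exponents.

An inequality in the second setting restricts to the third. Conversely, an inequality in the third setting, applied to real and imaginary parts, gives the inequality in the second with at most twice the constant. ∎

## 4. Two complements

### 4.1. The Lorentz refinement

The interpolation argument in [1] also yields a Lorentz space version of (E). That too follows from a termwise bound. Write $a_1^*\ge a_2^*\ge\cdots$ for the nonincreasing rearrangement of $(|a_n|)$. Then
$$\|a\|_{q,2}^2=\sum_{j\ge1}j^\alpha(a_j^*)^2,\qquad \|a\|_{r,2}^2=\sum_{j\ge1}j^{-\alpha}(a_j^*)^2 .$$

**Proposition 2** ([1, Theorem 3.4]). *For $0<\alpha<1$ there is $C=C(\alpha)$ such that*
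$$\Big\|\sum a_n\tau_n\Big\|_{H_{-\alpha}}\le C\|a\|_{q,2},\qquad \|\hat f\|_{r,2}\le C\|f\|_{H_\alpha}.$$

*Proof.* First let $a$ be finitely supported. Enumerate $\mathbb Z$ as $n_1,n_2,\dots$ so that $b_j=|a_{n_j}|$ is nonincreasing. For $j\le k$ and $d=1+|n_j-n_k|$,
$$b_kd^{\alpha-1}\le b_kk^{\alpha-1}+b_{\max(j,d)}\,d^{\alpha-1}.$$
Indeed, the first term on the right suffices if $d\ge k$, and the second suffices if $d<k$.

Sum over $k\ge j$. Each value of $d$ occurs at most twice, and $\sum_{d\le j}d^{\alpha-1}\le j^\alpha/\alpha$. Hence
$$\sum_{k\ge j}b_k(1+|n_j-n_k|)^{\alpha-1}\le\frac2\alpha j^\alpha b_j+3\sum_{k\ge j}b_kk^{\alpha-1}.$$
By (1) and symmetry,
$$\Big\|\sum a_n\tau_n\Big\|_{H_{-\alpha}}^2\le\frac{4A}\alpha\|a\|_{q,2}^2+6A\sum_{j\le k}b_jb_kk^{\alpha-1}. \tag{6}$$

Put $s=(1+\alpha)/2$, so that $s-\alpha=1-s=1/r$. We have $2b_jb_k\le(j/k)^sb_j^2+(k/j)^sb_k^2$. Comparison with integrals gives
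$$\sum_{k=j}^\infty(j/k)^sk^{\alpha-1}\le(1+r)j^\alpha,\qquad\sum_{j=1}^k(k/j)^sk^{\alpha-1}\le rk^\alpha .$$
So the last sum in (6) is at most $(r+\frac12)\|a\|_{q,2}^2$. This proves the first inequality for finite sums. It extends to all $a$ with $\|a\|_{q,2}<\infty$, because the tails of such a sequence tend to $0$ in $\|\cdot\|_{q,2}$ by dominated convergence.

Now let $f\in H_\alpha$. By Theorem 1, $\hat f(n)\to0$. Choose distinct $n_1,\dots,n_m$ carrying the $m$ largest values of $|\hat f|$, in nonincreasing order. Put $a_{n_j}=j^{-\alpha}\hat f(n_j)$ for $j\le m$, and $a_n=0$ otherwise. Then
$$S:=\sum_{j\le m}j^{-\alpha}|\hat f(n_j)|^2=B(f,a)=\|a\|_{q,2}^2 .$$
By (5) and the first inequality, $S\le C\|f\|_{H_\alpha}S^{1/2}$. Letting $m\to\infty$ gives the second inequality. ∎

### 4.2. The Hardy–Littlewood–Sobolev inequality

The method of Section 2 also proves the classical Hardy–Littlewood–Sobolev inequality, with a non-sharp constant, in every dimension and for all admissible exponents. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$.

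**Proposition 3.** *Let $0<a,b<1$ with $a+b>1$. For nonnegative $f\in L_{1/a}(\mathbb R^n)$ and $g\in L_{1/b}(\mathbb R^n)$,*
$$\iint\frac{f(x)g(y)}{|x-y|^{n(2-a-b)}}\,dx\,dy\le\Big[1+\omega_n\Big(\frac2{a+b-1}+\frac1{1-a}+\frac1{1-b}\Big)\Big]\|f\|_{1/a}\|g\|_{1/b}.$$

*Proof.* Normalize both norms to be $1$. For $c\in\{a,b\}$, put $\Phi_c(u)=\min(u^c,u^{a+b})$. For $u,v\ge0$,
$$u^av^b\le uv+\Phi_a(u)+\Phi_b(v).$$
Indeed, the first, second or third term suffices according as the least of $1,v,u$ is $1$, $v$ or $u$.

Take $u=|x-y|^nf(x)^{1/a}$ and $v=|x-y|^ng(y)^{1/b}$, divide by $|x-y|^{2n}$, and integrate in $x$ and $y$. The left side becomes the integral to be estimated, and the term $uv$ contributes $1$. The other two terms are evaluated by the identity, valid for $m\ge0$,
$$\int_{\mathbb R^n}\frac{\Phi_c(m|z|^n)}{|z|^{2n}}\,dz=\omega_nm\int_0^\infty\frac{\Phi_c(u)}{u^2}\,du=\omega_nm\Big(\frac1{a+b-1}+\frac1{1-c}\Big).$$
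Using it with $m=f(x)^{1/a}$ and $m=g(y)^{1/b}$, each of which has integral $1$, gives the stated constant. ∎
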